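# A Number Problem Framework for Preemptive Scheduling with Due Dates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimizing the number of late jobs and minimizing the total tardiness are basic problems in preemptive scheduling on identical machines. Both have been known to be weakly NP-hard for decades, and the existence of pseudo-polynomial algorithms has remained open. We show that both are strongly NP-hard. To this end, we view a schedule as a bipartite graph with degree constraints and use a two-stage approach resembling one from degree sequence completion, in which a pure number problem selects the degrees and a flow supplies the graph. The same approach gives a polynomial-time algorithm for the number of late jobs whose additive error is logarithmic in the largest processing time. On our hard instances, this error is at most ten.

## 1 Introduction

When a system is overloaded, some jobs miss their due dates, and one has to decide which. We study this question for $m$ identical machines, where $m$ is part of the input. All jobs are available at time zero. A job may be interrupted and resumed on any machine, but it never runs on two machines at once. We consider two objectives.

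> **Late Jobs** ($P\,|\,\mathrm{pmtn}\,|\sum U_j$)
> **Input:** Jobs with processing times $p_j$ and due dates $d_j$, and integers $m$ and $K$.
> **Question:** Is there a schedule in which at most $K$ jobs finish after their due dates?

> **Total Tardiness** ($P\,|\,\mathrm{pmtn}\,|\sum T_j$)
> **Input:** As above.
> **Question:** Is there a schedule with completion times $C_j$ such that $\sum_j\max\{0,C_j-d_j\}\le K$?

The known hardness proofs for both problems use exponentially large numbers. They therefore do not exclude algorithms that are polynomial in the number of jobs and the length of the time horizon. To the best of our knowledge, this question has been open since the problems were shown to be NP-hard, in 1983 and 1990 respectively.

Our approach resembles the work of Bredereck et al. [3] on inserting arcs into a digraph so that every vertex gets a degree from a given list. They drop the graph and solve a number problem that selects the degrees. When the solution is large, a maximum flow turns it into a graph. Small solutions are found by a bounded search.

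Late Jobs has the same form. A schedule is a bipartite graph between jobs and unit time slots, in which every slot has degree at most $m$ and job $j$ has the degree list $\{0,p_j\}$. The slots available to the jobs are nested, so the flow stage can be analyzed exactly and all the difficulty lies in the number problem. We use this for both lower and upper bounds.

### 1.1 Related Work

For a fixed number of machines, Late Jobs is polynomial-time solvable [10]. Lawler [11] proved weak NP-hardness when $m$ is part of the input. Strong NP-hardness is known for the more general setting of unrelated machines [15].

On one machine, preemption does not reduce the total tardiness. That case is weakly NP-hard [5] and solvable in pseudo-polynomial time [9]. For parallel machines, see Kravchenko and Werner [8] and the corrections by Prot et al. [13]. Bansal and Batra [1] gave a constant-factor approximation that covers both objectives. For background, we refer to the survey [12].

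The feasibility test in Lemma 1 is classical and goes back to Horn [7] and Sahni [14]. Using filler jobs to shape the available capacity is a standard device. Our problem on windows (Section 3.3) is related to unsplittable flow on a path and to general caching, whose strong NP-hardness proofs also use tight budgets to pass choices along a line [2, 4]. We need a version in which all intervals have the same length.

### 1.2 Our Results

In Section 3, we develop the framework. In Sections 4.1 and 4.2, we prove that both problems are strongly NP-hard. Thus, unless P = NP, neither has a pseudo-polynomial algorithm, and the same holds for their generalizations to job weights and to uniform machines. In Section 4.3, we show that a fractional solution of the number problem can be transferred with a small additive loss. Combined with a search for small solutions, this gives an approximation scheme. Table 1 summarizes the results.

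**Table 1.** Here $n$ is the number of jobs, and $\kappa$ is the least number of intervals $[q,2q)$ that cover all processing times. Note that $\kappa\le 1+\log_2 \max_j p_j$.

| Problem | Result | Reference |
|---|---|---|
| Late Jobs | strongly NP-hard, even for $\kappa\le2$ | Theorem 7 |
| | additive error $5\kappa$ in polynomial time | Theorem 9 |
| | factor $1+\varepsilon$ in $n^{O(\kappa/\varepsilon)}\cdot\mathrm{poly}$ time | Corollary 10 |
| Total Tardiness | strongly NP-hard, even for $\kappa\le2$ | Theorem 8 |

## 2 Preliminaries

**Notation.** We write $x_+:=\max\{x,0\}$. Processing times and due dates are positive integers. We only consider jobs with $p_j\le d_j$. For Late Jobs, this is no restriction, since any other job is always late.

The *latest start* of job $j$ is $s_j:=d_j-p_j$, and we often specify a job by $s_j$ and its *length* $p_j$. The *load* of $j$ at time $t$ is
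$$\ell_j(t):=\min\{p_j,(t-s_j)_+\}.$$
This is the amount of processing that $j$ must have received by time $t$ in order to be on time. For a set $J$ of jobs, let $L_J:=\sum_{j\in J}\ell_j$. We call $J$ *feasible* if some schedule completes all its jobs by their due dates. A *unit job* has length one.

**Complexity.** A problem is *strongly NP-hard* if it is NP-hard when all numbers are written in unary. We reduce from Exact Cover by 3-Sets, which is NP-complete [6]. It asks whether a given family of three-element subsets of a ground set contains a partition of the ground set.

## 3 The Framework

We first replace schedules by inequalities between numbers. We then show that the right-hand sides of these inequalities can be prescribed freely. Finally, we provide the problem from which both reductions start.

### 3.1 Transferring solutions by a flow

**Lemma 1.**

(a) If every job $j$ finishes by time $d_j+\Delta_j$, for reals $\Delta_j\ge0$, then $\sum_j\ell_j(t-\Delta_j)\le mt$ for all real $t\ge0$.

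(b) A set $J$ is feasible if and only if $L_J(t)\le mt$ for all integers $t\ge0$.

*Proof.* By time $t$, job $j$ has received at least $\ell_j(t-\Delta_j)$ units of processing. This proves (a) and the forward direction of (b).

For the converse, build a flow network with a node for each job and a node for each slot $[i-1,i]$. The source is joined to job $j$ with capacity $p_j$. Job $j$ is joined to each of the first $d_j$ slots with capacity one. Each slot is joined to the sink with capacity $m$.

Consider a cut with $t$ slots on the source side. These slots contribute $mt$ to its capacity. Job $j$ contributes at least $\min\{p_j,(d_j-t)_+\}=p_j-\ell_j(t)$. Hence the capacity is at least $mt+\sum_jp_j-L_J(t)\ge\sum_jp_j$. An integral maximum flow therefore assigns $p_j$ distinct slots to each job $j$ and at most $m$ jobs to each slot. This is a schedule. ∎

The function $L_J(t)-mt$ is piecewise linear, and its slope decreases only at due dates. So it suffices to test the inequality at the due dates. For a feasible set, a schedule can be computed in polynomial time even when the numbers are binary [7, 14].

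### 3.2 Prescribing the capacity

A *profile* is a function $c\colon[0,H]\to\mathbb R$, for an integer $H$, that satisfies $c(0)=0$, takes integer values at integers, and is linear in between.

**Construction 2.** Given a set $\mathcal J$ of *main jobs* and a profile $c$, let $m$ be the maximum of $|\mathcal J|$ and all values $|c(t)-c(t-1)|$ for $t=1,\dots,H$. For each such $t$, add $m-c(t)+c(t-1)$ unit jobs with due date $t$. We call them *fillers*.

The fillers have total load $mt-c(t)$ on $[0,H]$, and their load is constant afterwards. The load of the main jobs has slope at most $m$. By Lemma 1, a set $J\subseteq\mathcal J$ together with all fillers is therefore feasible if and only if $L_J(t)\le c(t)$ for $t=1,\dots,H$. The construction is polynomial when its input is unary.

The next two lemmas show that it does not pay to delay fillers.

**Lemma 3.** If $c\ge0$, then some maximum feasible set in Construction 2 contains all fillers.

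*Proof.* Choose a maximum feasible set $J$ with as many fillers as possible, and suppose that a filler $u$ is missing. Then $J\cup\{u\}$ violates the inequality of Lemma 1(b), and every violation is by exactly one. Let $t$ be the first violated integer time.

The fillers alone are feasible because $c\ge0$. Hence $J$ contains a main job $j$ with $\ell_j(t)\ge1$. As $\ell_j$ is nondecreasing, removing $j$ repairs all violations. The resulting feasible set has size $|J|$ and one more filler, a contradiction. ∎

**Lemma 4.** Given main jobs $\mathcal J$, a profile $c$, and an integer $K\ge0$, all in unary, one can compute in polynomial time a unary instance of Total Tardiness with the following properties.

(a) It is a yes-instance if there are integers $\Delta_j\ge0$ with $\sum_{j\in\mathcal J}\Delta_j\le K$ and $\sum_{j\in\mathcal J}\ell_j(t-\Delta_j)\le c(t)$ for $t=1,\dots,H$.

(b) If it is a yes-instance, then there are reals $\Delta_j\ge0$ with $\sum_{j\in\mathcal J}\Delta_j\le K$ and $\sum_{j\in\mathcal J}\ell_j(t-\Delta_j)\le c(t)+1$ for all $t\in[0,H]$.

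*Proof.* Let $m$ be as in Construction 2, and let $Z:=4mK+1$. Multiply all lengths and due dates by $Z$, and replace $c$ by $c_Z(t):=Z\,c(t/Z)$. This does not change $m$. Apply Construction 2 and ask for total tardiness at most $ZK$.

For (a), both sides of the given inequality are linear between integers, so it holds on all of $[0,H]$. By Lemma 1(b), all fillers can be on time while each main job $j$ is at most $Z\Delta_j$ late.

For (b), take a schedule of total tardiness at most $ZK$, and let $\Delta'_j$ be the tardiness of job $j$. With loads referring to the scaled instance, Lemma 1(a) gives, for $t\in[0,ZH]$,
$$\varphi(t):=\sum_{j\in\mathcal J}\ell_j(t-\Delta_j')-c_Z(t)\ \le\sum_{u\text{ filler}}\bigl(\ell_u(t)-\ell_u(t-\Delta_u')\bigr).$$
The right-hand side is nonnegative, and its integral over all times is $\sum_u\Delta_u'\le ZK$.

Moreover, $\varphi(0)=0$, and all slopes of $\varphi$ have absolute value at most $2m$. If $\varphi$ exceeded $Z$ somewhere, then $\int\varphi_+\ge Z^2/(4m)>ZK$, which is impossible. Thus $\varphi\le Z$, and $\Delta_j:=\Delta_j'/Z$ proves (b). ∎

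### 3.3 A number problem on windows

For positive integers $N$ and $W$ and for $1\le b<N+W$, the *window* $I_b$ is the set $\{a\in\{1,\dots,N\}: b-W<a\le b\}$.

> **Window Equations**
> **Input:** Integers $N$ and $W$, positive integer weights $w_1,\dots,w_N$, a set $\mathcal B$ of window indices, and a positive integer target $D_b$ for each $b\in\mathcal B$.
> **Question:** Is there an $x\in\{0,1\}^N$ with $\sum_{a\in I_b}w_ax_a=D_b$ for all $b\in\mathcal B$?

Let $F:=\frac12\sum_aw_a$. We call an instance *balanced* if $F$ is an integer, all weights and targets are at most $F$, and every solution satisfies $\sum_aw_ax_a=F$.

**Lemma 5.** Window Equations is strongly NP-hard on balanced instances.

*Proof.* Let $S_1,\dots,S_k$ be three-element subsets of $\{1,\dots,\nu\}$. We may assume that every element lies in some set. Give element $i$ the weight $\nu+i$. Let $\omega_h$ be the total weight of $S_h$, and let $\Omega:=\sum_h\omega_h$.

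We create $W:=4k$ *cells*. For each $i\in S_h$, there is an *incidence cell* $(i,h)$ of weight $\nu+i$. For each $h$, there is a *spare cell* of weight $\omega_h$. We order the cells in two ways.

- The *element order* lists the incidence cells by increasing $i$, breaking ties by $h$. Then it lists the spare cells by increasing $h$.
- The *set order* lists the four cells of $S_1$, then those of $S_2$, and so on.

Since $\omega_h>2\nu$, two cells of equal weight either belong to the same element or are both spare. In both orders, such cells appear by increasing $h$. Hence bubble sort transforms the element order into the set order by $R\le W^2$ swaps of adjacent cells with *different* weights.

Write down the $R+1$ successive orders as rows $0,\dots,R$, and concatenate them. This gives $N:=(R+1)W$ positions, each carrying the weight of its cell. Say that row $r$ arises by swapping columns $i_r$ and $i_r+1$ of row $r-1$. We impose three kinds of equations.

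1. For each element $i$, the prefix of row $0$ ending with the last incidence cell of $i$ has target $\sum_{i'\le i}(\nu+i')$.
2. Each window $I_b$ with $W\le b\le N$ has target $\Omega$, except for the windows with $b=rW+i_r$ for $r=1,\dots,R$.
3. For each $h\ge2$, the suffix of row $R$ starting with the first cell of $S_h$ has target $\sum_{h'\ge h}\omega_{h'}$.

These prefixes and suffixes are windows. Each window in (2) contains every cell exactly once. Every row has total weight $2\Omega$ and is one of the windows in (2), so the instance is balanced. All numbers are polynomially bounded.

Given an exact cover, select in every row the incidence cells of the sets in the cover and the spare cells of all other sets. This satisfies all equations.

Conversely, let $x$ be a solution. Subtract the equations of two successive windows in (2). At a column that is not swapped, this shows that its cell has the same value in rows $r-1$ and $r$. At the swapped pair, it shows that the selected weight of the two cells is the same in both rows. Their weights are positive and different, so this determines both values. Thus all rows select the same cells.

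By (1), exactly one incidence cell of each element is selected. By (3) and the equation for row $R$, the selected cells of $S_h$ have weight $\omega_h$. They are therefore either the spare cell alone or all three incidence cells. The sets of the latter kind form an exact cover. ∎

Loads can only be bounded from above, so we need a version with inequalities. Define
$$v_a:=w_a\cdot|\{b\in\mathcal B: a\in I_b\}|\qquad\text{and}\qquad E:=\sum_{b\in\mathcal B}D_b.$$

**Lemma 6.** A vector $x\in\{0,1\}^N$ is a solution if and only if
$$\sum_{a\in I_b}w_ax_a\ge D_b\ \text{ for all }b\in\mathcal B\qquad\text{and}\qquad\sum_av_ax_a\le E.\tag{1}$$

*Proof.* The sum $\sum_av_ax_a$ equals the total of the window sums over all $b\in\mathcal B$. ∎

## 4 Applications

Both reductions start from a balanced instance of Window Equations. They represent $x_a$ by a choice between two nearly identical jobs $A_a$ and $B_a$. The latest start of $B_a$ is slightly larger, so choosing $B_a$ lowers the load while the pair is in progress. The main task is to force the choice of exactly one job from each pair.

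### 4.1 Number of Late Jobs

Here we place the pairs at square numbers. Later pairs are then longer, and no shift of the selection towards earlier or later pairs is possible.

**Theorem 7.** Late Jobs is strongly NP-hard, even if all processing times other than one differ by a factor of less than two.

*Proof.* Let
$$\beta:=1+\sum_av_a,\qquad P:=\sum_a(\beta w_a+v_a),\qquad G:=2P+1,$$
and let $\theta_b:=G(N+b)^2$ for $b=1,\dots,N+W$. For $a=1,\dots,N$, create two main jobs:

- $A_a$ has latest start $\theta_a$ and length $\theta_{a+W}-\theta_a$.
- $B_a$ has latest start $\theta_a+\beta w_a$ and length $\theta_{a+W}-\theta_a+v_a$.

All lengths lie between $GW(2N+2+W)$ and $GW(4N+W)+P$, so their ratio is less than two. The loads of $A_a$ and $B_a$ never differ by more than $\beta w_a+v_a$.

Let $L_0:=\sum_a\ell_{A_a}$ and $H:=\theta_{N+W}+P$. Define a profile by
$$\begin{aligned}
c(\theta_b)&:=L_0(\theta_b)+P&&\text{for }b=1,\dots,N+W,\\
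c(\theta_b+P)&:=L_0(\theta_b+P)-\beta D_b+\beta-1&&\text{for }b\in\mathcal B,\\
c(H)&:=L_0(H)+E.
\end{aligned}$$
At all other positive integer times, let $c$ equal the total length of the main jobs. We have $c\ge0$ because $L_0(\theta_b+P)\ge P\ge\beta D_b$.

Apply Construction 2 and allow $N$ late jobs. All numbers are polynomially bounded. By Lemma 3, we obtain a yes-instance if and only if some set $J$ of at least $N$ main jobs satisfies $L_J\le c$ at all integer times up to $H$.

*Such a set contains exactly one job from each pair.* Let $y_a:=|J\cap\{A_a,B_a\}|-1$, so that $\sum_ay_a\ge0$. Define
$$\eta_b:=\frac1G\sum_ay_a\,\ell_{A_a}(\theta_b).$$
This is an integer, and $\eta_1=0$. Since $L_J(\theta_b)\ge L_0(\theta_b)+G\eta_b-P$, the bound at $\theta_b$ gives $G\eta_b\le2P<G$. Hence $\eta_b\le0$ for all $b$.

Put $Y_b:=\sum_{a\in I_b}y_a$ and $\lambda_b:=2N+2b+1$. Then $\eta_{b+1}-\eta_b=\lambda_bY_b$. Every index $a$ lies in exactly $W$ windows, so summation by parts yields
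$$0\le W\sum_ay_a=\sum_{b=1}^{N+W-1}Y_b=\sum_{b=2}^{N+W-1}\Bigl(\frac1{\lambda_{b-1}}-\frac1{\lambda_b}\Bigr)\eta_b+\frac{\eta_{N+W}}{\lambda_{N+W-1}}.$$
All coefficients on the right are positive. Thus every $\eta_b$ vanishes, and so does every $Y_b$. Reading the equations $Y_1=0,Y_2=0,\dots$ in order gives $y_1=\dots=y_N=0$.

*The remaining bounds express (1).* Let $J$ be any set with one job from each pair, and let $x_a=1$ if and only if $B_a\in J$. The bounds at the times $\theta_b$ hold automatically.

At time $\theta_b+P$, both jobs of pair $a$ have load zero if $a>b$. Both have full load if $a\le b-W$. If $a\in I_b$, then the load of $B_a$ is smaller than that of $A_a$ by exactly $\beta w_a$. Therefore
$$L_J(\theta_b+P)=L_0(\theta_b+P)-\beta\sum_{a\in I_b}w_ax_a+\sum_{a\le b-W}v_ax_a.$$
The last sum lies between $0$ and $\beta-1$. So the bound at $\theta_b+P$ holds if and only if $\sum_{a\in I_b}w_ax_a\ge D_b$.

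Finally, $L_J(H)=L_0(H)+\sum_av_ax_a$, so the bound at $H$ holds if and only if $\sum_av_ax_a\le E$. Lemmas 5 and 6 complete the proof. ∎

### 4.2 Total Tardiness

Now one job of each pair will be postponed to the end of the horizon. The new difficulty is that jobs can also be delayed by small real amounts. We exclude this by making $B_a$ slightly shorter than $A_a$ and bounding the total length. This forces the whole budget for small delays to be spent on choosing jobs $B_a$.

**Theorem 8.** Total Tardiness is strongly NP-hard, even if all processing times other than one differ by a factor of less than two.

*Proof.* Let $S:=1+\dots+N$ and $h:=N^2+1$. Define, in this order,
$$\begin{aligned}
M&:=|\mathcal B|+E+1,&\gamma_a&:=2(Mw_a-v_a),&V&:=2+\textstyle\sum_a\gamma_a,\\
\rho&:=(N+1)V,&Q&:=N\rho+1,&\beta&:=2Q+1,\\
\Gamma&:=\beta F+(h+1)Q,&G&:=4\Gamma+2,&p&:=WG,
\end{aligned}$$
and $H:=hG+(N+1)p$. Note that $\gamma_a\ge0$ and $MF\ge E$. For $a=1,\dots,N$, create two main jobs:

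- $A_a$ has latest start $Ga$ and length $p-Va$.
- $B_a$ has latest start $Ga+\beta w_a$ and length $p-Va-\gamma_a$.

All lengths lie in $[p-\rho,p]$, and $p>2(Q+\rho)$.

Let $L_0(t):=\sum_a\min\{p,(t-Ga)_+\}$ and $t_b:=Gb+G/2$. The profile $c$ equals $L_0$ at all integers in $[0,H]$, except that
$$c(t_b):=L_0(t_b)-\beta D_b\quad(b\in\mathcal B),\qquad c(H):=Np-VS-2(MF-E).$$
Since $L_0(H)=Np$, we have $c\le L_0$ throughout.

We describe delays by the shifted starts $\sigma_j:=s_j+\Delta_j$, and write $L$ for the total load of the shifted main jobs. Choose $K$ such that $\sum_j\Delta_j\le K$ is equivalent to
$$\sum_j\sigma_j\le NH+GS+\beta F.\tag{2}$$
Every $s_j$ is at most $H$, and the jobs $A_a$ have $\sum_a s_{A_a}=GS$, so $K\ge0$. Apply Lemma 4. All numbers are polynomially bounded.

Suppose first that $x$ solves the window instance. In pair $a$, leave $B_a$ undelayed if $x_a=1$, and leave $A_a$ undelayed otherwise. Shift the other job to $\sigma_j=H$. As $\sum_aw_ax_a=F$, inequality (2) holds with equality.

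On $[0,H]$, we have $L\le L_0$. Since $\beta w_a<G/2$, we also have $L(t_b)\le L_0(t_b)-\beta\sum_{a\in I_b}w_ax_a=c(t_b)$. Finally, $L(H)=Np-VS-\sum_a\gamma_ax_a=c(H)$. By Lemma 4(a), we have a yes-instance.

Conversely, suppose that we have a yes-instance. Lemma 4(b) gives reals $\sigma_j\ge s_j$ that satisfy (2) and $L\le c+1$ on $[0,H]$. We extract a solution in four steps.

*Step 1: Exactly $N$ jobs are early.* Call a main job *early* if $\sigma_j\le H-p$. An early job contributes at least $p-\rho$ to $L(H)\le Np+1$. Hence at most $N$ jobs are early. If fewer were, then
$$\sum_j\sigma_j>(N+1)(H-p)=NH+hG,$$
contradicting (2).

The other $N$ jobs thus contribute at most $Q$ to $L(H)$. This is less than the length of any main job, so their values $(H-\sigma_j)_+$ sum to at most $Q$. Let $\sigma_1\le\dots\le\sigma_N$ denote the shifted starts of the early jobs. By (2),
$$\sum_{a=1}^N\sigma_a\le GS+\beta F+Q\le hG.\tag{3}$$

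*Step 2: We have $|\sigma_a-Ga|<G/2$ for all $a$.* Let $\tilde L(t):=\sum_a\min\{p,(t-\sigma_a)_+\}$. On $[0,H]$, we have
$$\tilde L\le L+N\rho\le c+Q.\tag{4}$$
Consider
$$\Phi(t):=\sum_a(t-\sigma_a)_+-\sum_a(t-Ga)_+.$$
By (4), for all $t\le H$,
$$\Phi(t)-\Phi(t-p)=\tilde L(t)-L_0(t)\le Q.$$
The function $\Phi$ vanishes for $t\le0$. For $t\ge hG$, it is constant and, by (3), at least $-\beta F-Q$.

From any $t\in[0,hG]$, each of these two ranges can be reached in at most $h$ steps of size $p$ without exceeding $H$. Stepping down gives $\Phi(t)\le hQ$, and stepping up gives $\Phi(t)\ge-\Gamma$. Thus $|\Phi|\le\Gamma$ everywhere.

For each $a$, we have
$$\sigma_1+\dots+\sigma_a=\max_t\Bigl(at-\sum_i(t-\sigma_i)_+\Bigr),$$
and the same identity holds with $Gi$ in place of $\sigma_i$. So the prefix sums of the two sequences differ by at most $\Gamma$. Consequently, $|\sigma_a-Ga|\le2\Gamma<G/2$.

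*Step 3: The $a$th early job belongs to pair $a$.* By Step 2, it belongs to a pair of index at most $a$. If one of these indices were smaller, the early jobs would have total length at least
$$Np-VS+V-\sum_a\gamma_a>c(H)+1,$$
which is impossible.

Let $x_a=1$ if and only if the $a$th early job is $B_a$. Then $\sigma_a\ge Ga+\beta w_ax_a$. Since $Q<\beta$, inequality (3) implies $\sum_aw_ax_a\le F$.

On the other hand, the bound at time $H$ gives $\sum_a\gamma_ax_a\ge2(MF-E)-1$. By integrality,
$$M\sum_aw_ax_a-\sum_av_ax_a\ge MF-E.$$
As $M>E$, it follows that $\sum_aw_ax_a=F$ and $\sum_av_ax_a\le E$. Using (3) again, the nonnegative numbers $\sigma_a-Ga-\beta w_ax_a$ sum to at most $Q$.

*Step 4: The window inequalities hold.* Let $b\in\mathcal B$. By Steps 2 and 3,
$$\tilde L(t_b)=L_0(t_b)-\sum_{a\in I_b}(\sigma_a-Ga)\ \ge\ L_0(t_b)-\beta\sum_{a\in I_b}w_ax_a-Q.$$
By (4), we have $\tilde L(t_b)\le L_0(t_b)-\beta D_b+Q$. Since $\beta>2Q$, this gives $\sum_{a\in I_b}w_ax_a\ge D_b$.

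Hence $x$ satisfies (1). Lemmas 5 and 6 complete the proof. ∎

### 4.3 Large and Small Solutions

We now use the two stages algorithmically, following the distinction between large and small solutions in [3].

**Theorem 9.** In polynomial time, one can compute a schedule whose number of late jobs exceeds the minimum by at most $5\kappa$.

*Proof.* Solve the linear program that maximizes $\sum_jx_j$ subject to $0\le x_j\le1$ and $\sum_jx_j\ell_j(t)\le mt$ at all due dates $t$. As observed after Lemma 1, the inequality then holds at all times. The optimal value is at least the size of a maximum feasible set.

Suppose that two jobs $i\ne j$ with fractional values satisfy $s_i\ge s_j$ and $p_i\le p_j$. Then $\ell_i\le\ell_j$, so we can move value from $j$ to $i$ until one of them becomes integral. After at most $n$ such steps, the fractional jobs can be ordered such that their latest starts, lengths, and due dates all increase.

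Keep all jobs with $x_j=1$. Partition the fractional jobs into at most $\kappa$ classes, each with lengths in an interval $[q,2q)$. Consider one class, of total value $\mu$. Divide $(0,\mu]$ into consecutive half-open intervals of lengths $x_j$, in the above order, and let $j(u)$ be the job whose interval contains $u$. Keep the jobs $j(5),j(6),\dots,j(\lfloor\mu\rfloor)$. They are distinct, and their number exceeds $\mu-5$.

It remains to show that their load never exceeds the fractional load of the class. Fix $t$ and let $g(u):=\ell_{j(u)}(t)$. The fractional load is $\int_0^\mu g$, and $g<2q$ throughout. The jobs with $d_j\le t$ occupy an initial interval $(0,u^*]$. On this interval, $g$ is nondecreasing and at least $q$. On $(u^*,\mu]$, it is nonincreasing.

For a kept index $i\le u^*-1$, we have $g(i)\le\int_i^{i+1}g$. For a kept index $i\ge u^*+1$, we have $g(i)\le\int_{i-1}^ig$. These intervals of integration lie in $[4,\mu]$ and do not overlap. At most two kept indices remain. If there is one, then $u^*>4$, and $\int_0^4g\ge4q$ pays for both.

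By Lemma 1(b), the kept jobs form a feasible set. We schedule them on time and append the other jobs. ∎

**Corollary 10.** For every $\varepsilon\in(0,1]$, the minimum number of late jobs can be approximated within a factor of $1+\varepsilon$ in $n^{O(\kappa/\varepsilon)}\cdot|I|^{O(1)}$ time, where $|I|$ is the binary input length.

*Proof.* For every set of at most $5\kappa/\varepsilon$ jobs, test by Lemma 1 whether the remaining jobs are feasible. If some test succeeds, then we find an optimal solution. Otherwise, the optimum exceeds $5\kappa/\varepsilon$, and Theorem 9 gives the claimed factor. ∎

In particular, Late Jobs has a polynomial-time approximation scheme when $\kappa$ is bounded, and a quasi-polynomial one when the processing times are polynomially bounded.

## 5 Conclusion

We showed that minimizing the number of late jobs and minimizing the total tardiness are strongly NP-hard for preemptive scheduling on identical machines. After separating the flow stage from the number problem, both proofs come down to one system of equations on sliding windows. For late jobs, the hard instances can nevertheless be solved up to an additive constant.

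Two questions are not answered here. First, our reductions use many machines, so they do not decide whether Total Tardiness has a pseudo-polynomial algorithm for a fixed number $m\ge2$ of machines. Second, it would be interesting to remove the dependence on $\kappa$ from Corollary 10.
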